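\documentclass{article}

\usepackage{amssymb,amsmath}
\usepackage[text={144mm,220mm},centering]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\mg}[1]{|#1|}
\newcommand{\nm}[1]{\Vert #1 \Vert}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\im}{\mathrm{i}}
\newcommand{\sub}{\subseteq}
\newcommand{\card}[1]{\# #1}
\newcommand{\dee}{\,d}
\newcommand{\epsln}{\varepsilon}
\newcommand{\word}[1]{\mathbf{#1}}
\newcommand{\demph}[1]{\textbf{\textup{#1}}}
\newcommand{\done}{\hfill\ensuremath{\Box}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sinc}{sinc}
\newenvironment{proof}{\begin{trivlist}\item\textbf{Proof}\ }{\end{trivlist}}
\renewcommand{\theenumi}{\roman{enumi}}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{propn}[thm]{Proposition}
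\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{predefn}[thm]{Definition}
\newenvironment{defn}{\begin{predefn}\upshape}{\end{predefn}}
\newtheorem{preexample}[thm]{Example}
\newenvironment{example}{\begin{preexample}\upshape}{\end{preexample}}

\title{\vspace*{-2cm}The magnitude of convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\sloppy
\maketitle

\begin{abstract}
Leinster and Willerton conjectured a formula for the magnitude of a compact
convex subset of Euclidean space in terms of its intrinsic volumes.  The
formula is known to be false.  We prove that it is nevertheless correct up to
a bounded change of scale, with bounds independent of both the set and the
dimension.  Hence the magnitude function determines the $i$th root of the
$i$th intrinsic volume to within an absolute factor, and a compact convex
subset of Hilbert space has finite magnitude if and only if its first
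intrinsic volume is finite.  We also show that the original formula holds at
all scales only for points, line segments and $3$-dimensional balls, and that
no change of scale rescues its $\ell_1$ analogue.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{\numberline{}Introduction}

A convex set can be measured in two very different ways.  Integral geometry
assigns to it the intrinsic volumes $V_0, V_1, \ldots$, which are average
volumes of projections.  Category theory assigns to it a magnitude, which is
computed from the distances between its points.  Leinster~\cite{MMS} proposed
that the second kind of measurement contains the first.  In its precise form,
due to Leinster and Willerton (\cite{AMSES}, \cite[Conjecture~3.5.10]{MMS}),
the proposal was that the magnitude $\mg{A}$ of a compact convex set $A \sub
\ell_2^N$ is equal to
\[
P(A) = \sum_{i = 0}^N \frac{V_i(A)}{i!\,\omega_i},
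\]
where $\omega_i$ is the volume of the unit $i$-ball.  As evidence, Leinster
proved that $\mg{tA}$ and $P(tA)$ have the same growth in $t$, and that
$\mg{A}$ is at least the top term of $P(A)$.

Barcel\'o and Carbery~\cite{BaCa} found that the formula fails for the
$5$-dimensional ball.  This left open how far from the truth it is,
especially in high dimension, where the top few terms of $P(A)$ may be
negligible.  Our answer is that
\begin{center}
\textit{the conjecture is true up to a bounded change of scale.}
\end{center}
Precisely (Theorem~\ref{thm:main}), there is an absolute constant $c > 0$ such
that
\[
P(cA) \leq \mg{A} \leq P\bigl(\tfrac{\pi}{2} A\bigr)
\]
for every $N$ and every compact convex $A \sub \ell_2^N$.  The upper bound
follows at once from a theorem of Meckes~\cite{MecIV}.  The lower bound is the
main result of this paper.  It shows that \emph{every} intrinsic volume
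contributes to magnitude, with the predicted coefficient up to a factor
$c^i$, at every scale and with no assumption of smoothness.

Section~\ref{sec:back} collects background.  In Section~\ref{sec:meas}, which
does not involve magnitude, we construct a probability measure on a convex set
whose local behaviour accounts for the whole of the set's Gaussian width.  In
Section~\ref{sec:lower} we convert that measure into a lower bound on
magnitude.  The idea is to feed the potential function of the set into the
wave equation and apply a quantitative form of the Denjoy--Carleman theorem.

Section~\ref{sec:iv} completes the proof and draws consequences.  All of the
numbers $V_i(A)^{1/i}$ can be read off from the function $t \mapsto \mg{tA}$,
to within one absolute factor.  A compact convex subset of Hilbert space has
finite magnitude if and only if $V_1$ is finite.  We then ask whether more is
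true.  The change of scale cannot be removed: $\mg{tA} = P(tA)$ for all $t$
only when $A$ is a point, a line segment or a $3$-dimensional ball.  Nor can
$\ell_2^N$ be replaced by $\ell_1^N$.  We do not find the best constants, and
the value of $c$ given by our proof is very small.

\paragraph*{Related work}
Most earlier results concern the limit $t \to \infty$ in a fixed dimension.
There, $\mg{tA}$ detects Minkowski dimension~\cite{MecMDC} and
volume~\cite{BaCa}.  For smooth convex bodies it also detects $V_{N - 1}$ and
$V_{N - 2}$, by work of Gimperlein, Goffeng and Louca~\cite{GiGo,GGL}; but in
odd dimensions the next term of the expansion is not an intrinsic
volume~\cite{GiGoW}.

The closest work is that of Meckes~\cite{MecIV,MecHT}.  Besides the upper
bound, he proved that a compact convex subset of Hilbert space has finite
magnitude if $V_1$ is finite, and conjectured the corresponding equivalence for
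all compact convex subsets of $L_1$.  We prove this in Hilbert space and
disprove it in $L_1$.  His lower bounds come from inscribed balls and from
separated sets.  For instance, for the derivative at $0$ of the magnitude
function of the cube $[0, 1]^N$, Corollary~6 of~\cite{MecIV} gives a lower bound
of order $\sqrt{N}$ and an upper bound of order $N$; our theorem shows that
$N$ is correct.  Meckes also conjectured~\cite[Conjecture~5]{MecIV} that this
derivative is always $V_1(A)/2$.  We show that this holds exactly for
ellipsoids.  For that we use Pendyala's theorem~\cite{Pend}, conjectured by Roff
and Willerton~\cite{RoWi}, identifying the derivative with the maximal energy
of Alexander and Stolarsky~\cite{AlSt}.  The $\ell_1$ version of the
conjectured formula holds for convex sets with nonempty
interior~\cite{LeMe} but not in general~\cite{Pend}.

Section~\ref{sec:meas} belongs to the circle of ideas around Talagrand's
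majorizing measure theorem~\cite{Tala}, although we do not use that theorem.
Studying the location of the maximum of a Gaussian process is a known method
there (see Bednorz~\cite{Bedn}), and selecting a scale by penalized
optimization is in the spirit of van Handel~\cite{vH}.  The division into local
widths and covering numbers in Section~\ref{subsec:main} resembles Mourtada's
description~\cite{Mour} of the Wills functional $\sum_i V_i$.

\paragraph*{Notation}
A \demph{body} is a nonempty compact convex subset of $\ell_2^N$; its interior
may be empty.  The Euclidean norm is $\nm{\cdot}$, and $B(x, r)$ is the closed
ball.  For sets $S$ and $T$, we write $S + T$ for the Minkowski sum and $d(S,
T)$ for the infimum of the distances between their points.  The cardinality of
a finite set $F$ is $\card{F}$.  An \demph{absolute} constant depends on
nothing, and in particular not on $N$.

\section{Background}
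\label{sec:back}

Here we state the standard facts used in the proof of the main theorem.

\subsection{Background on magnitude}

The magnitude $\mg{A}$ of a compact subset $A$ of $\ell_2^N$ is the least
constant such that
\begin{equation}        \label{eq:mag}
\Bigl| \sum_{x} v(x) \Bigr|^2
\leq
\mg{A} \sum_{x, y} v(x) \overline{v(y)} e^{-d(x, y)}
\end{equation}
for all finitely supported functions $v$ on $A$, and it is finite
\cite[Propositions~2.4.3 and~3.5.3]{MMS}.  It makes no difference whether $v$
is real or complex.  The same definition applies in Hilbert space and in
$L_1$, where the value $\infty$ is allowed~\cite{MecPDM}.  Magnitude is
monotone under inclusion, and a line segment of length $t$ has magnitude $1 +
t/2$ \cite[Theorem~3.2.2]{MMS}.

Magnitude is multiplicative on products with the sum metric
\cite[Proposition~3.1.4]{MMS}.  The diagonal of the product of $sA$ and $tA$ is
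isometric to $(s + t)A$, so
\begin{equation}        \label{eq:submult}
\mg{(s + t)A} \leq \mg{sA}\,\mg{tA}
\qquad (s, t > 0).
\end{equation}

\begin{thm}[Meckes {\cite[Theorem~1]{MecIV}}]   \label{thm:Meckes}
Every body $A$ satisfies $\mg{A} \leq \sum_i 4^{-i} \omega_i V_i(A)$.
\done
\end{thm}

\subsection{Background on width and intrinsic volumes}

Throughout, $g$ is a standard Gaussian random vector in $\reals^N$.  The
\demph{(Gaussian) width} of a nonempty compact set $T$ is
\[
w(T) = \Ex \max_{x \in T} \ip{g}{x}.
\]
It is monotone and translation-invariant, and $0 \leq w(T) \leq \sqrt{N}\diam
T$.  Also $w(sS + tT) = sw(S) + tw(T)$ for $s, t \geq 0$.  We need two
inequalities~\cite{LeTa}.  \demph{Gaussian concentration} states that if $Z$ is
an $L$-Lipschitz function on $\reals^N$ and $u > 0$ then
\[
\Prob\bigl( Z(g) \leq \Ex Z(g) - u \bigr) \leq e^{-u^2/2L^2}.
\]
\demph{Sudakov's inequality} states that if $T$ contains $n$ points at mutual
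distances at least $\rho$, then $\rho\sqrt{\log n}$ is at most an absolute
constant times $w(T)$.

For a body $A$, the intrinsic volume $V_i(A)$ is a constant multiple of the
mean volume of the $i$-dimensional orthogonal projections of $A$, normalized
to be independent of the ambient dimension~\cite{Schn}.  It is monotone and
homogeneous of degree $i$, with $V_0 = 1$ and $V_1 = \sqrt{2\pi}\,w$.  The
description by projections shows that if $A$ is covered by bodies $L_1,
\ldots, L_n$ then
\begin{equation}        \label{eq:cover}
P(A) \leq P(L_1) + \cdots + P(L_n).
\end{equation}
Chevet~\cite{Chev} and McMullen~\cite{McM} proved that the sequence
$(i!\,V_i(A))_i$ is log-concave.  In particular, $V_i(A) \leq V_1(A)^i/i!$.

\begin{lemma}   \label{lemma:P}
For every body $A$,
\[
\mg{A} \leq P\bigl(\tfrac{\pi}{2}A\bigr),
\qquad
P(A) \leq e^{V_1(A)/2},
\qquad
P(A) \leq \exp\bigl( \tfrac{3}{2} (V_1(A)/2)^{2/3} \bigr).
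\]
\end{lemma}

\begin{proof}
The numbers $b_i = i!\,\omega_i^2$ satisfy $b_0 = 1$, $b_1 = 4$ and $b_i/b_{i -
2} = 4\pi^2 (i - 1)/i$.  Hence $4^i \leq b_i \leq (2\pi)^i$.  The upper bound
on $b_i$ and Theorem~\ref{thm:Meckes} give the first inequality.  The lower
bound gives $P(A) \leq \sum_i (V_1(A)/2)^i/i!^{3/2}$.  The other two
inequalities follow, using $\sum x_i^{3/2} \leq (\sum x_i)^{3/2}$ for the last.
\done
\end{proof}

\section{Measures on convex sets}
\label{sec:meas}

The majorizing measure theorem finds, in any set of large width, a measure
that gives little mass to small balls.  We need something more regular: once
the measure has begun to look $k$-dimensional near a point, it must continue
to look at least $k$-dimensional at all finer scales.  A finite set carries no
such measure.  We show that a convex set does.

\subsection{Fans}

The measure will be assembled from families of small, well-separated pieces,
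each of which retains nearly all of the width.

\begin{defn}
Let $\lambda, r > 0$.  A \demph{$\lambda$-fan} of \demph{scale} $r$ is a family
of bodies $(T_1, \ldots, T_n)$ such that
\[
\diam T_l \leq r,
\qquad
d(T_l, T_{l'}) \geq \lambda r \quad (l \neq l'),
\qquad
\diam \bigcup_l T_l \leq 257 r.
\]
Its \demph{order} is $\log n$ and its \demph{value} is $\min_l w(T_l)$.
\end{defn}

The next lemma attaches to a body a number $b$ measuring the cost, in width,
of passing to a small subset.  It says that this cost is always matched by a
fan.  Put $C_1 = 2^{18}$.

\begin{lemma}   \label{lemma:fan}
Let $r > 0$, let $a \geq 1$, and let $T$ be a body of diameter at most $r$.
Then there exists $b \geq 0$ with the following properties.
\begin{enumerate}
\item   \label{part:small}
For each $\rho \in (0, r]$, there is a body in $T$ of diameter at most $\rho$
and width at least $w(T) - C_1 ar - 8b/\rho$.  In particular, if $b = 0$ then
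$w(T) \leq C_1 ar$.
\item   \label{part:fan}
If $b > 0$ then $T$ contains a $31$-fan, of some scale $\rho \leq r/128$ and
order $k \geq 400a^2$, such that $8b/\rho \leq C_1 \rho\sqrt{k}$ and the value
is at least $w(T) - C_1 ar - C_1 \rho\sqrt{k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j \geq 0$ and $y \in T$, put $\rho_j = 4^{-j} r$ and $T_j(y) = T \cap B(y,
\rho_j)$, and
\[
D_j(y) = w(T) - w(T_j(y)) - 400ar(1 - 2^{-j}).
\]
Then $D_0(y) = 0$ and $D_j(y) \leq w(T)$.  Define
\[
b(y) = \sup_{j \geq 0} \rho_j D_j(y),
\qquad
b = \inf_{y \in T} b(y).
\]

For~(\ref{part:small}), choose $j$ with $2\rho_j \leq \rho < 8\rho_j$, and then
$y$ with $b(y) \leq b + ar\rho_j$.  The body $T_j(y)$ has width at least $w(T)
- 401ar - 8b/\rho$.  The last statement follows by letting $\rho \to 0$.

For~(\ref{part:fan}), suppose that $b > 0$.  For each $y$, the supremum $b(y)$
is attained at some $j = j(y) \geq 1$.  Write $D(y) = D_j(y) > 0$.  By
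maximality,
\begin{equation}        \label{eq:max}
D_{j - 1}(y) \leq D(y)/4,
\qquad
D_{j + 3}(y) \leq 64 D(y).
\end{equation}
Let $q = q(y)$ be the integer part of $D(y)/\rho_j + 400a2^j$.  Then
\begin{equation}        \label{eq:q}
q \geq D(y)/\rho_j,
\qquad
q \geq 200a2^j,
\end{equation}
and
\[
w(T_{j - 1}(y)) - w(T_j(y))
=
D_j(y) - D_{j - 1}(y) + 400a2^j \rho_j
\geq
\tfrac{3}{4} \rho_j q.
\]
Let $E_y$ be the event that the maximum of $\ip{g}{\cdot}$ on $T$ is attained
somewhere in $T_j(y)$.  The function
\[
Z(g) =
\max_{x \in T_{j - 1}(y)} \ip{g}{x - y}
-
\max_{x \in T_j(y)} \ip{g}{x - y}
\]
is $5\rho_j$-Lipschitz, has mean at least $\frac{3}{4}\rho_j q$, and vanishes on
$E_y$.  By Gaussian concentration, $\Prob(E_y) \leq e^{-q^2/100}$.

For each pair $(j, q)$, choose a maximal subset $Y_{j, q}$ of $\{ y : j(y) =
j,\ q(y) = q \}$ with mutual distances greater than $\rho_j$.  The bodies
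$T_j(y)$ with $y \in Y_{j, q}$ cover $T$ as $j$ and $q$ vary, so
\[
1 \leq \sum_{j, q} \card{Y_{j, q}} \cdot e^{-q^2/100}.
\]
By~\eqref{eq:q}, only pairs with $q \geq 400$ and $1 \leq j \leq q$ contribute.
Since $\sum_{q \geq 400} q e^{-q^2/200} < 1$, we may fix $j$ and $q$ such that
$Y = Y_{j, q}$ has at least $e^{q^2/200}$ points.

We now find a scale at which $Y$ is locally large.  For $1 \leq i \leq j$, let
$n_i$ be the greatest cardinality of a subset of $Y$ with diameter at most
$2\rho_{i - 1}$ and mutual distances greater than $\rho_i$.  Any subset of $Y$
of diameter at most $2\rho_{i - 1}$ is a union of at most $n_i$ subsets of
diameter at most $2\rho_i$, and when $i = j$ it has at most $n_j$ points.
Hence $\card{Y} \leq n_1 \cdots n_j$.  As $\sum_{i \leq j} 2^{i - j - 1} < 1$,
there is some $i$ for which
\[
k = \log n_i \geq 2^{i - j} q^2/400.
\]
Let $Y' \sub Y$ be a subset realizing $n_i$, and put $\rho = \rho_i/32 \leq
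r/128$.  By~\eqref{eq:q}, we have $k \geq 400a^2$ and
\[
D(y) \leq \rho_j q \leq 20\rho_i\sqrt{k} = 640\rho\sqrt{k}
\qquad (y \in Y').
\]
Each body $T_{j + 3}(y)$ lies in $B(y, \rho/2)$, so $(T_{j + 3}(y))_{y \in Y'}$
is a $31$-fan of scale $\rho$ and order $k$.  By~\eqref{eq:max}, its value is
at least $w(T) - 400ar - 64 \cdot 640\rho\sqrt{k}$.  Finally, for any $y \in Y'$
we have $b \leq \rho_j D(y) \leq 32 \cdot 640\rho^2\sqrt{k}$.
\done
\end{proof}

\subsection{From fans to measures}

Convex combinations of the members of a fan, with geometrically decreasing
coefficients, form a self-similar family.  Because width is linear under
Minkowski addition, forming these combinations loses no width.  We use them to
fill the range of scales between one fan and the next.

\begin{propn}   \label{propn:tree}
Let $(T_1, \ldots, T_n)$ be a $15$-fan of scale $r$, order $k \geq 1$ and value
$v$.  Then there is a probability measure $\mu$ on $\conv \bigcup_l T_l$ with
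the following property.  For each $x \in \supp\mu$, there is a finite sequence
$(r_1, k_1), \ldots, (r_p, k_p)$ beginning with $(r, k)$, with $r_{i + 1} \leq
r_i$ and $k_{i + 1} \geq 2k_i$, such that
\begin{equation}        \label{eq:value}
v + C_1 r\sqrt{k} \leq 2C_1 \sum_{i = 1}^p r_i\sqrt{k_i}
\end{equation}
and
\begin{equation}        \label{eq:Frostman}
\mu(B(x, t)) \leq (t/r_i)^{k_i/13}
\qquad
(1 \leq i \leq p,\ 0 < t \leq r_i).
\end{equation}
\end{propn}

\begin{proof}
By comparison of volumes, a $15$-fan in $\ell_2^N$ has at most $36^N$ members.
So we may use downward induction, assuming the result for all fans of greater
order.

Put $\theta = 2^{-9}$.  Since $2\log 512 < 13$, we have
\begin{equation}        \label{eq:theta}
e^{-km} \leq (\theta^{2m})^{k/13}
\qquad (m \geq 0).
\end{equation}
Given bodies $T'_l \sub T_l$ of diameter at most $\rho$, and an infinite word
$\word{l} = l_1 l_2 \cdots$ in the letters $1, \ldots, n$, write
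\[
Q_{\word{l}} = \sum_{m = 1}^\infty (1 - \theta)\theta^{m - 1} T'_{l_m}.
\]
This is a body in $\conv\bigcup_l T_l$, of diameter at most $\rho$ and width
at least $\min_l w(T'_l)$.  If two words first differ in the $m$th place then
\begin{equation}        \label{eq:words}
d(Q_{\word{l}}, Q_{\word{l}'})
\geq
15(1 - \theta)\theta^{m - 1} r - 257\theta^m r - \rho
\geq
14\theta^{m - 1} r - \rho.
\end{equation}
Apply Lemma~\ref{lemma:fan} to each $T_l$, with $a = \sqrt{k}$, and let $b$ be
the largest of the resulting $n$ numbers.

First suppose that $b = 0$.  Then $v \leq C_1 r\sqrt{k}$, so \eqref{eq:value}
holds with $p = 1$.  Take each $T'_l$ to be a point, and let $\mu$ be the law of
$Q_{\word{l}}$ when the letters are independent and uniform.  If $\theta^m r <
t \leq \theta^{m - 1} r$ then, by~\eqref{eq:words}, a ball of radius $t$ centred
in $\supp\mu$ has measure at most $n^{-m} = e^{-km}$.  So~\eqref{eq:Frostman}
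follows from~\eqref{eq:theta}.

Now suppose that $b > 0$.  By Lemma~\ref{lemma:fan}(\ref{part:fan}), one of
the bodies $T_l$ contains a $31$-fan $(S_j)$ of scale $r' \leq r/128$ and order
$k' \geq 2k$, with $8b/r' \leq C_1 r'\sqrt{k'}$ and with value at least
\[
v' = v - C_1 r\sqrt{k} - C_1 r'\sqrt{k'}.
\]
By Lemma~\ref{lemma:fan}(\ref{part:small}), \emph{every} $T_l$ contains a body
$T'_l$ of diameter at most $r'$ and width at least $v'$.  Use these to define
the bodies $Q_{\word{l}}$.

Let $M \geq 1$ be the largest integer such that $\theta^{M - 1} r \geq 32r'$.
Consider the $n^M$ words $\word{l}$ with $l_m = 1$ for all $m > M$.  For each of
them,
\[
\bigl( \tfrac{1}{2} S_j + \tfrac{1}{2} Q_{\word{l}} \bigr)_j
\]
is a $15$-fan of scale $r'$, order $k'$ and value at least $v'$, lying in
$\conv\bigcup_l T_l$.  The inductive hypothesis provides a measure
$\mu_{\word{l}}$ on $\frac{1}{2}\conv\bigcup_j S_j + \frac{1}{2}Q_{\word{l}}$.
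Let $\mu$ be the average of these $n^M$ measures.

Let $x \in \supp\mu_{\word{l}}$.  Take the sequence belonging to $x$ and
$\mu_{\word{l}}$, and insert $(r, k)$ at the front.  Then~\eqref{eq:value}
holds, by the definition of $v'$.  If $\word{l}'$ first differs from $\word{l}$
in the $m$th place ($m \leq M$) then by~\eqref{eq:words},
\[
d(\supp\mu_{\word{l}}, \supp\mu_{\word{l}'})
\geq
\tfrac{1}{2}\bigl( 14\theta^{m - 1} r - 258r' \bigr)
>
\theta^{m - 1} r.
\]
For $t > \theta^M r$, this gives~\eqref{eq:Frostman} with $i = 1$, as in the
first case.  It also gives
\[
\mu(B(x, t)) = e^{-kM} \mu_{\word{l}}(B(x, t))
\qquad (t \leq \theta^{M - 1} r),
\]
from which~\eqref{eq:Frostman} follows for all $i \geq 2$.  There remains the
case $i = 1$ and $t \leq \theta^M r$.  By maximality of $M$, we have $r'/r >
\theta^M/32 \geq \theta^{2M}$.  So by~\eqref{eq:theta},
\[
\mu(B(x, t))
\leq
(r'/r)^{k/13} \min\{1, t/r'\}^{k'/13}
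\leq
(t/r)^{k/13},
\]
completing the induction.
\done
\end{proof}

The result is most conveniently expressed in terms of Riesz potentials.  For
a probability measure $\mu$ and an integer $j \geq 0$, write
\[
I_j(x) = \int \nm{x - y}^{-2j} \dee\mu(y) \in (0, \infty],
\]
so that $I_0 = 1$.  Negative powers of $\infty$ are taken to be $0$.

\begin{thm}     \label{thm:measure}
There is an absolute constant $C_2$ such that every body $L$ carries a
probability measure $\mu$ satisfying
\[
w(L)
\leq
C_2 \Bigl( \diam L + \sum_{j = 1}^\infty j^{-1/2} I_j(x)^{-1/(2j)} \Bigr)
\]
for all $x \in \supp\mu$.
\end{thm}

\begin{proof}
We may assume that $L$ is not a point.  Apply Lemma~\ref{lemma:fan} with $r =
\diam L$ and $a = 1$.  If $b = 0$, any $\mu$ will do.  Otherwise, apply
Proposition~\ref{propn:tree} to the resulting fan.  For $x \in \supp\mu$, we
obtain a sequence satisfying~\eqref{eq:Frostman}, with $k_1 \geq 400$ and
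\[
w(L) \leq C_1 \diam L + 2C_1 \sum_i r_i\sqrt{k_i}.
\]
If $1 \leq j \leq k_i/52$ then
\[
I_j(x)
=
\int_0^\infty 2j\, t^{-2j - 1} \mu(B(x, t)) \dee t
\leq
r_i^{-2j} \Bigl( \frac{2j}{k_i/13 - 2j} + 1 \Bigr)
\leq
2r_i^{-2j}.
\]
The intervals $(k_i/104, k_i/52]$ are disjoint, and the $i$th contains at least
$k_i/208$ integers $j$.  Their contribution to the sum in the statement is
therefore at least an absolute constant times $r_i\sqrt{k_i}$.
\done
\end{proof}

\section{Lower bounds on magnitude}
\label{sec:lower}

Magnitude is the squared norm of a function $h$ equal to $1$ on the set.  We
will solve the wave equation with initial value $h$, and watch the solution at
a random point of the set.  At first it is constant.  If $h$ has small norm
then the time derivatives of the solution are controlled by the Riesz
potentials $I_j$, and this forces it to stay close to $1$ for a time comparable
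to the width.  But a function of small norm has little mass at low frequencies,
so the time average of the solution is close to $0$.  Hence $h$ cannot have
small norm.

\subsection{Potential functions}

Let $g_0$ be a standard real Gaussian independent of $g$.  Put $s = 1/|g_0|$
and $\xi = sg$, and write $\nu$ for the law of $\xi$ (the Cauchy distribution
on $\reals^N$).  Then
\begin{equation}        \label{eq:Cauchy}
\int e^{\im\ip{z}{\xi}} \dee\nu(\xi)
=
\Ex\, e^{-s^2\nm{z}^2/2}
=
e^{-\nm{z}}
\qquad (z \in \reals^N).
\end{equation}
The first lemma is a smoothed form of Meckes's potential
function~\cite{MecMDC}.

\begin{lemma}   \label{lemma:potential}
Let $A$ be a body and $E$ a compact subset of its interior.  Then there exists
$f \in L_2(\nu)$ such that $\int |f|^2 \dee\nu \leq \mg{A}$, each function
$\nm{\xi}^j f(\xi)$ \textup{(}$j \geq 0$\textup{)} is $\nu$-integrable, and
\[
h(x) = \int e^{\im\ip{x}{\xi}} f(\xi) \dee\nu(\xi)
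\]
is equal to $1$ on a neighbourhood of $E$.
\end{lemma}

\begin{proof}
By~\eqref{eq:mag} and~\eqref{eq:Cauchy}, the assignment $\sum_x v(x)
e^{\im\ip{x}{\cdot}} \mapsto \sum_x v(x)$, for $v$ finitely supported in $A$, is
a well-defined linear functional of norm at most $\mg{A}^{1/2}$ on a subspace of
$L_2(\nu)$.  So there exists $f_0$ with $\int |f_0|^2 \dee\nu \leq \mg{A}$ and
$\int e^{\im\ip{x}{\xi}} f_0(\xi) \dee\nu(\xi) = 1$ for all $x \in A$.  Multiply
$f_0$ by the characteristic function of a smooth probability density supported
in a sufficiently small ball about $0$.
\done
\end{proof}

Next we bound Fourier multipliers applied to $h$, in a way that does not depend
on $N$.  For $j \in \mathbb{Z}$, put
\[
\Lambda(\xi) = \frac{1 + \nm{\xi}^2}{N + 1},
\qquad
\kappa_j(z) = \Ex\bigl[ s^{2j} e^{-s^2\nm{z}^2/2} \bigr] \in (0, \infty].
\]

\begin{lemma}   \label{lemma:Schur}
Let $f$ be as in Lemma~\ref{lemma:potential} and $j \in \mathbb{Z}$.  Let
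$\sigma$ be a continuous function with $|\sigma|^2 \leq \Lambda^j$, and put
$u(x) = \int e^{\im\ip{x}{\xi}} \sigma(\xi) f(\xi) \dee\nu(\xi)$.  Let $\mu$ be a
compactly supported probability measure, and $G\colon \supp\mu \to (0, \infty]$
a Borel function, bounded away from $0$, such that $G(x) \geq \int \kappa_j(x -
y) \dee\mu(y)$.  Then
\[
\int \frac{|u|^2}{G} \dee\mu \leq \mg{A}.
\]
\end{lemma}

\begin{proof}
The joint density of $\zeta = s^{-2}$ and $\xi$ is proportional to $\zeta^{(N -
1)/2} e^{-\zeta(1 + \nm{\xi}^2)/2}$.  So conditionally on $\xi$, the variable
$\zeta$ has a gamma distribution with mean $1/\Lambda(\xi)$.  Since $\zeta
\mapsto \zeta^{-j}$ is convex for every integer $j$, Jensen's inequality gives
$\Lambda(\xi)^j \leq \Ex[s^{2j} \mid \xi]$.

Write $S = \int |u|^2/G \dee\mu < \infty$.  Put $\phi = \bar{u}/G$ and
$\Phi(\xi) = \int e^{\im\ip{x}{\xi}} \phi(x) \dee\mu(x)$.  Then $S = \int \sigma
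f \Phi \dee\nu$, so by the Cauchy--Schwarz inequality,
\[
S^2 \leq \mg{A} \cdot \Ex\bigl[ s^{2j} |\Phi(sg)|^2 \bigr].
\]
For fixed $s$, the mean of $|\Phi(sg)|^2$ over $g$ is
\[
\iint \phi(x) \overline{\phi(y)} e^{-s^2\nm{x - y}^2/2} \dee\mu(x) \dee\mu(y)
\leq
\iint |\phi(x)|^2 e^{-s^2\nm{x - y}^2/2} \dee\mu(x) \dee\mu(y).
\]
Multiplying by $s^{2j}$ and averaging over $s$ gives $S^2 \leq \mg{A} \int
|\phi|^2 G \dee\mu = \mg{A} S$, where the integrand is $0$ at points with $G =
\infty$.
\done
\end{proof}

\begin{lemma}   \label{lemma:kernel}
For integers $j \geq 0$ and $m \geq 1$, with the convention $0^0 = 1$,
\[
\kappa_j(z) \leq j^j \nm{z}^{-2j} e^{-\nm{z}/2},
\qquad
\kappa_{-m}(z) \leq (2m)^m e^{-\nm{z}/2}.
\]
\end{lemma}

\begin{proof}
For the first, use $s^{2j} e^{-3s^2\nm{z}^2/8} \leq (8j/(3e\nm{z}^2))^j$ and
$\Ex\, e^{-s^2\nm{z}^2/8} = e^{-\nm{z}/2}$.  For the second, use the
Cauchy--Schwarz inequality, together with $\Ex\, g_0^{4m} = 1 \cdot 3 \cdots (4m
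- 1) \leq (2m)^{2m}$ and $\Ex\, e^{-s^2\nm{z}^2} = e^{-\sqrt{2}\nm{z}}$.
\done
\end{proof}

\subsection{Flat functions}

A function that vanishes to high order at a point, and whose derivatives are
not too large, remains small for some time.  The following version of this
principle is essentially due to Bang~\cite{Bang}.

\begin{lemma}   \label{lemma:Bang}
Let $0 \leq m \leq J$ be integers, and let $M_0, \ldots, M_J$ be positive
numbers whose ratios $\beta_j = M_{j - 1}/M_j$ are nonincreasing.  Let $0 <
\tau_* \leq \frac{1}{4}\sum_{j = m + 1}^J \beta_j$.  Let $F$ be a smooth
complex function on $[0, \tau_*]$ with $F^{(j)}(0) = 0$ for $0 \leq j < J$ and
$|F^{(j)}| \leq M_j$ for $m \leq j \leq J$.  Then $|F| \leq 2^{-m} M_0$.
\end{lemma}

\begin{proof}
Put $\tau_q = \min\{ \tau_*, \frac{1}{4}\sum_{j = q + 1}^J \beta_j \}$.  We show
for $q = J, J - 1, \ldots, m$ in turn that
\[
|F^{(j)}| \leq 2^{j - q} M_j \text{ on } [0, \tau_q]
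\qquad (0 \leq j \leq q).
\]
This holds for $q = J$, since $\tau_J = 0$.  Suppose that it holds for $q + 1$.
We prove it for $q$ by downward induction on $j$, the case $j = q$ being a
hypothesis.  For $j < q$, integrating $F^{(j + 1)}$ from $\tau_{q + 1}$ shows
that on $[0, \tau_q]$,
\[
|F^{(j)}|
\leq
2^{j - q - 1} M_j + \tfrac{1}{4}\beta_{q + 1} 2^{j + 1 - q} M_{j + 1}
\leq
2^{j - q} M_j,
\]
because $\beta_{q + 1} \leq \beta_{j + 1}$.  Now take $q = m$ and $j = 0$.
\done
\end{proof}

\subsection{Bodies of large width}

We can now show that a body whose width is large compared to its diameter has
exponentially large magnitude.  We will also need to know that the
contributions of distant copies of the body add up, so we treat several copies
at once.

\begin{propn}   \label{propn:local}
There is an absolute constant $C_3 \geq 4$ with the following property.  Let $m
\geq 1$ be an integer, and $L$ a body with
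\[
\diam L \leq m,
\qquad
w(L) \geq C_3 m^{3/2}.
\]
Let $X$ be a nonempty finite set with mutual distances at least $2m$, such that
\begin{equation}        \label{eq:sparse}
\sum_{a' \in X \setminus \{a\}} e^{-\nm{a - a'}/4} \leq 1
\qquad (a \in X).
\end{equation}
Then any body $A$ containing $X + L$ in its interior satisfies $\mg{A} \geq 2^m
\card{X}/21$.
\end{propn}

\begin{proof}
Take $f$ and $h$ from Lemma~\ref{lemma:potential}, with $E = X + L$, and put
$\epsln^2 = \mg{A}/\card{X}$.  Let $\mu_L$ be the measure on $L$ given by
Theorem~\ref{thm:measure}, and let $\mu$ be the average of its translates by
the points of $X$.  These translates have disjoint supports.  For $x = a + x'
\in \supp\mu$, with $a \in X$ and $x' \in L$, we write $I_j(x)$ for the Riesz
potential of $\mu_L$ at $x'$.  Note that $I_j(x) \geq m^{-2j}$.

If $y \in a' + L$ with $a' \neq a$ then $\nm{x - y} \geq \nm{a - a'}/2 \geq m$.
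So by~\eqref{eq:sparse},
\begin{equation}        \label{eq:pot}
\int \nm{x - y}^{-2j} e^{-\nm{x - y}/2} \dee\mu(y)
\leq
\frac{I_j(x) + m^{-2j}}{\card{X}}
\leq
\frac{2I_j(x)}{\card{X}}
\qquad (j \geq 0).
\end{equation}

Put $R(\xi) = \nm{\xi}/\sqrt{N + 1}$, and define
\[
U_x(\tau)
=
\int e^{\im\ip{x}{\xi}} \cos(\tau R(\xi)) f(\xi) \dee\nu(\xi).
\]
This is a smooth even function of $\tau \in \reals$.  Its $2j$th derivative at
$0$ is $(N + 1)^{-j} \Delta^j h(x)$, where $\Delta$ is the Laplacian.  Hence for
$x \in \supp\mu$, all derivatives of $U_x - 1$ vanish at $0$, including the
zeroth.  Since $R^2 \leq \Lambda$, Lemmas~\ref{lemma:Schur}
and~\ref{lemma:kernel} and inequality~\eqref{eq:pot} give
\begin{equation}        \label{eq:derivs}
\int \frac{|U_x^{(j)}(\tau)|^2}{j^j I_j(x)} \dee\mu(x) \leq 2\epsln^2
\qquad (j \geq 0,\ \tau \in \reals).
\end{equation}

We next consider a time average.  Put $\ell = 4\sqrt{m}$ and $\tau_* = m\ell$.
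Let $Y_1, \ldots, Y_m$ be independent and uniform on $[-\ell, \ell]$, and put
\[
\Psi(x)
=
\Ex\, U_x(Y_1 + \cdots + Y_m)
=
\int e^{\im\ip{x}{\xi}} \sinc(\ell R(\xi))^m f(\xi) \dee\nu(\xi),
\]
where $\sinc z = (\sin z)/z$.  From $4m^{3/2} \leq w(L) \leq m\sqrt{N}$ we get
$\ell^2 \leq N$, and so
\[
\sinc(\ell R)^2 \leq \frac{2}{1 + \ell^2 R^2} \leq \frac{2}{\ell^2 \Lambda}.
\]
Apply Lemma~\ref{lemma:Schur} with exponent $-m$, using
Lemma~\ref{lemma:kernel} and the case $j = 0$ of~\eqref{eq:pot}.  We obtain
\begin{equation}        \label{eq:average}
\int |\Psi|^2 \dee\mu
\leq
(2/\ell^2)^m (2m)^m \cdot 2\epsln^2
=
4^{-m} \cdot 2\epsln^2.
\end{equation}

Write $M_j(x) = ((2j)^j I_j(x))^{1/2}$.  By~\eqref{eq:derivs}
and~\eqref{eq:average}, the function
\[
x \mapsto
4^m |\Psi(x)|^2
+
\sum_{j = 0}^\infty \frac{1}{\tau_* M_j(x)^2}
\int_0^{\tau_*} |U_x^{(j)}(\tau)|^2 \dee\tau
\]
has $\mu$-integral at most $6\epsln^2$.  Fix a point $x \in \supp\mu$ at which it
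is at most $9\epsln^2$, and drop $x$ from the notation.  Then
\begin{equation}        \label{eq:good}
|\Psi| \leq 3\epsln 2^{-m},
\qquad
\int_0^{\tau_*} |U^{(j)}(\tau)| \dee\tau \leq 3\epsln\tau_* M_j
\quad (j \geq 0).
\end{equation}

We have $M_0 = 1$, and $(M_j)$ is log-convex, since $(I_j)$ and $((2j)^j)$ are.
So the ratios $\beta_j = M_{j - 1}/M_j$ are nonincreasing, where we put
$\beta_j = 0$ if $M_j = \infty$.  Also
\[
\beta_j
\leq
(\beta_1 \cdots \beta_j)^{1/j}
=
(2j)^{-1/2} I_j^{-1/(2j)}
\leq
m/\sqrt{2j}.
\]
Carleman's inequality states that $\sum_j (\beta_1 \cdots \beta_j)^{1/j} \leq e
\sum_j \beta_j$.  Together with Theorem~\ref{thm:measure}, it gives
\[
\sum_{j > m} \beta_j
\geq
\frac{1}{e\sqrt{2}} \Bigl( \frac{w(L)}{C_2} - m \Bigr) - \sqrt{2}\, m^{3/2}.
\]
Choose $C_3$ so large that the right-hand side exceeds $16m^{3/2} = 4\tau_*$.
Then $\sum_{j = m + 1}^J \beta_j \geq 4\tau_*$ for some finite $J$ with $M_J <
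\infty$.

Let $F(\tau) = \int_0^\tau (U - 1)$, an odd function vanishing to infinite order
at $0$.  For $j \geq 1$ we have $F^{(j)}(\tau) = \int_0^\tau U^{(j)}$, so
$|F^{(j)}| \leq 3\epsln\tau_* M_j$ on $[0, \tau_*]$ by~\eqref{eq:good}.
Lemma~\ref{lemma:Bang} now gives $|F| \leq 3\epsln\tau_* 2^{-m}$ on $[-\tau_*,
\tau_*]$.  Writing $Y = Y_1 + \cdots + Y_{m - 1}$, we deduce that
\[
|\Psi - 1|
=
\frac{\bigl| \Ex[F(Y + \ell) - F(Y - \ell)] \bigr|}{2\ell}
\leq
3\epsln m 2^{-m}.
\]
Comparing with~\eqref{eq:good}, $1 \leq 3\epsln(m + 1)2^{-m}$.  Since $2^m/(m +
1)^2 \geq 4/9$ for every integer $m \geq 1$, it follows that $\epsln^2 \geq
2^m/21$.
\done
\end{proof}

\section{Magnitude and intrinsic volumes}
\label{sec:iv}

Every convex set has a critical scale.  Below that scale it has large width,
and above it the set can be described by counting points.  We use this to
prove the main theorem, and then examine how far the theorem can be improved.

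\subsection{The main theorem}
\label{subsec:main}

We first prove the lower bound with an extra constant factor.

\begin{propn}   \label{propn:crude}
There is an absolute constant $c_0 > 0$ such that $P(c_0 A) \leq 42\mg{A}$ for
every body $A$.
\end{propn}

\begin{proof}
This is trivial for a point.  Otherwise, after translating and passing to the
linear span, we may assume that $0$ is an interior point of $A$.  Put $A' =
\frac{1}{3}A$, so that $A' + A'$ lies in the interior of $A$.

Let $q$ be the least positive integer such that every body in $A'$ of diameter
at most $q$ has width less than $C_3 q^{3/2}$.  A body in $A'$ can be shrunk
towards one of its points without leaving $A'$.  Hence, for $\rho \geq q$,
\begin{equation}        \label{eq:localwidth}
w(S) \leq C_3 \rho\sqrt{q}
\quad
\text{for all nonempty compact } S \sub A' \text{ with } \diam S \leq \rho.
\end{equation}
By Sudakov's inequality, a subset of such an $S$ with mutual distances greater
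than $\rho/4$ has at most $e^{C_4 q}$ points, where $C_4$ is absolute.  So $S$ is
a union of at most $e^{C_4 q}$ compact sets of diameter at most $\rho/2$.

Let $\lambda \geq 2$, and let $X$ be a maximal subset of $A'$ with mutual
distances greater than $\lambda q$.  Halving diameters $i + 1$ times shows that
a ball of radius $2^i\lambda q$ contains at most $e^{(i + 1)C_4 q}$ points of
$X$.  Thus, for $a \in X$,
\[
\sum_{a' \in X \setminus \{a\}} e^{-\nm{a - a'}/4}
\leq
\sum_{i = 1}^\infty \exp\bigl( q((i + 1)C_4 - 2^{i - 3}\lambda) \bigr).
\]
Fix an absolute value of $\lambda$ for which the right-hand side is at most $1$
whenever $q \geq 1$.  Then~\eqref{eq:sparse} holds.

We claim that
\begin{equation}        \label{eq:count}
\mg{A} \geq 2^q \card{X}/42.
\end{equation}
If $q = 1$, take $v$ in~\eqref{eq:mag} to be the indicator function of $X$; this
gives $\mg{A} \geq \card{X}/2$.  If $q \geq 2$, put $m = q - 1$.  By minimality of
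$q$, there is a body $L \sub A'$ with $\diam L \leq m$ and $w(L) \geq C_3
m^{3/2}$, and Proposition~\ref{propn:local} gives~\eqref{eq:count}.

On the other hand, $A'$ is covered by the bodies $L_a = A' \cap B(a, \lambda q)$
($a \in X$).  By~\eqref{eq:localwidth}, $V_1(L_a) \leq C_5 q^{3/2}$ for an
absolute constant $C_5$.  So by~\eqref{eq:cover} and Lemma~\ref{lemma:P},
\[
P(\delta A')
\leq
\card{X} \cdot \exp\bigl( \tfrac{3}{2}(\delta C_5/2)^{2/3} q \bigr)
\leq
2^q \card{X}
\]
for a small enough absolute constant $\delta > 0$.  Take $c_0 = \delta/3$.
\done
\end{proof}

\begin{thm}     \label{thm:main}
There is an absolute constant $c > 0$ such that for every $N$ and every nonempty
compact convex set $A \sub \ell_2^N$,
\[
\sum_{i = 0}^N \frac{c^i}{i!\,\omega_i} V_i(A)
\leq
\mg{A}
\leq
\sum_{i = 0}^N \frac{(\pi/2)^i}{i!\,\omega_i} V_i(A).
\]
\end{thm}

\begin{proof}
The upper bound is in Lemma~\ref{lemma:P}.  For the lower bound, put $c =
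(c_0 \log 2)/168$.  If $\mg{A} \geq 2$ then, since $c/c_0 \leq 1/84$,
\[
P(cA) - 1
\leq
\frac{P(c_0 A) - 1}{84}
\leq
\frac{\mg{A}}{2}
\leq
\mg{A} - 1.
\]
Now suppose that $\mg{A} < 2$.  We may assume that $A$ contains a line segment
of positive length, so there is a least integer $p \geq 2$ with $\mg{pA} \geq
2$.  By~\eqref{eq:submult}, $\mg{pA} < 4$ and $\mg{A}^p \geq 2$.  By
Proposition~\ref{propn:crude}, $c_0 p V_1(A)/2 \leq P(c_0 pA) \leq 168$.  Hence
\[
\log\mg{A} \geq \frac{\log 2}{p} \geq \frac{cV_1(A)}{2} \geq \log P(cA),
\]
the last step by Lemma~\ref{lemma:P}.
\done
\end{proof}

The purpose of the original conjecture was to recover the intrinsic volumes
from the magnitude function.  We can now do so approximately, by an explicit
formula.

\begin{cor}     \label{cor:recover}
For every body $A$ and every $i \geq 1$,
\[
c^i \frac{V_i(A)}{i!\,\omega_i}
\leq
\inf_{t > 0} \frac{\mg{tA} - 1}{t^i}
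\leq
\pi^i \frac{V_i(A)}{i!\,\omega_i}.
\]
\end{cor}

\begin{proof}
The first inequality is immediate from the theorem, and so is the second when
$i > \dim A$.  Let $i \leq \dim A$, and write $a_j = V_j(A)/(j!\,\omega_j)$.  Then
$a_j$ is the product of $j!\,V_j(A)$ and $\pi^{-j/2}\Gamma(1 + j/2)/\Gamma(1 +
j)^2$.  The first factor is log-concave in $j$.  So is the second, as its
logarithm has second derivative $\sum_{l \geq 1} ((j + 2l)^{-2} - 2(j + l)^{-2}) <
0$.  Hence there exists $u > 0$ such that $a_j u^j \leq a_i u^i$ for all $j$.
Taking $t = u/\pi$,
\[
\mg{tA} - 1 \leq \sum_{j \geq 1} a_j (u/2)^j \leq a_i u^i = \pi^i a_i t^i,
\]
as required.
\done
\end{proof}

Since the constants are independent of dimension, we can pass to infinite
dimensions.  For a compact convex subset $A$ of a Hilbert space, $V_i(A)$ is
defined as the supremum of $V_i$ over the finite-dimensional bodies in $A$.
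Finiteness of $V_1(A)$ is the condition for the canonical Gaussian process on
$A$ to be bounded~\cite{Chev}.

\begin{cor}     \label{cor:Hilbert}
Theorem~\ref{thm:main} holds, with infinite sums, for every nonempty compact
convex subset $A$ of a Hilbert space.  In particular, $\mg{A} < \infty$ if and
only if $V_1(A) < \infty$.
\end{cor}

\begin{proof}
The finite-dimensional bodies in $A$ form a directed family, and each finite
subset of $A$ lies in one of them.  Take suprema in Theorem~\ref{thm:main}.
This gives $1 + cV_1(A)/2 \leq \mg{A} \leq e^{\pi V_1(A)/4}$, by
Lemma~\ref{lemma:P}.
\done
\end{proof}

The `if' part is Corollary~2 of Meckes~\cite{MecIV}.

\subsection{When the formula is exact}

Here we find all the bodies for which no change of scale is needed.  We begin
with small $t$.

The \demph{maximal energy} $\mathcal{E}(A)$ of a body $A$ is the supremum of
$\iint \nm{x - y} \dee v(x) \dee v(y)$ over finite signed measures $v$ on $A$ of
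total mass $1$.  Pendyala \cite[Theorem~3.1]{Pend} proved that
\[
\lim_{t \to 0} \frac{\mg{tA} - 1}{t} = \mathcal{E}(A).
\]
So Theorem~\ref{thm:main} implies that $\mathcal{E}(A) \geq cV_1(A)/2$.

In the next result, an \demph{ellipsoid} is any affine image of a ball, possibly
degenerate.  The inequality is known, as is the energy of an ellipsoid: see
Carando, Galicer and Pinasco~\cite{CGP}, Meckes~\cite{MecIV}, and, for the
plane, Finch~\cite{Finch}.  What we need is the characterization of equality.
It uses moments of projections in the manner of Boman~\cite{Boman}.

\begin{propn}   \label{propn:ellipsoid}
For every body $A$, we have $\lim_{t \to 0} (\mg{tA} - 1)/t \leq V_1(A)/2$, with
equality if and only if $A$ is an ellipsoid.
\end{propn}

\begin{proof}
Write $h_A(g) = \max_{x \in A} \ip{g}{x}$ and $J_g = [-h_A(-g), h_A(g)]$.  Given a
signed measure $v$ on $A$ of mass $1$, put $H_g(u) = v\{ x : \ip{g}{x} \leq u \}$.
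Then
\[
\iint |\ip{g}{x - y}| \dee v(x) \dee v(y) = 2\int_{J_g} H_g(1 - H_g) \dee u.
\]
Since $\nm{z} = \sqrt{\pi/2}\;\Ex|\ip{g}{z}|$, it follows that
\begin{equation}        \label{eq:energy}
\iint \nm{x - y} \dee v(x) \dee v(y)
=
\frac{V_1(A)}{2}
-
\sqrt{2\pi}\; \Ex \int_{J_g} \bigl( H_g - \tfrac{1}{2} \bigr)^2 \dee u.
\end{equation}
This proves the inequality.

Suppose that equality holds.  Then there is a sequence of measures $v$ along
which $H_g \to \frac{1}{2}$ in $L_2(J_g)$ for almost every $g$.  For such $g$ and
each integer $p \geq 1$,
\[
\int \ip{g}{x}^p \dee v(x)
=
h_A(g)^p - \int_{J_g} pu^{p - 1} H_g(u) \dee u
\to
\frac{h_A(g)^p + (-h_A(-g))^p}{2}.
\]
The left-hand side lies in the finite-dimensional space of homogeneous
polynomials of degree $p$ in $g$.  Hence so does the limit, which is
continuous.  The case $p = 1$ shows that $h_A$ is even after a translation of
$A$.  The case $p = 2$, applied to this translate, shows that $h_A^2$ is a
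quadratic form.  So $A$ is an ellipsoid.

Conversely, let $\chi$ be the characteristic function of a smooth radial
probability density on the unit ball, and let $0 < \delta < 1/2$.  By the
Paley--Wiener theorem, $\cos((1 - \delta)\nm{\xi})\chi(\delta\xi)$ is the
characteristic function of a signed measure of mass $1$ on the unit ball.  Its
projection onto any line through $0$ is a symmetric probability measure giving
no mass to $(-1 + 2\delta, 1 - 2\delta)$.  If $A$ is a linear image of the ball
and $v$ is the image of this measure, then $\int_{J_g} (H_g - \frac{1}{2})^2 \dee
u \leq \delta h_A(g)$.  Let $\delta \to 0$ in~\eqref{eq:energy}.
\done
\end{proof}

Ellipsoids are smooth, so the known expansions for large $t$ apply to them.  For
a smooth convex body $A \sub \ell_2^N$ with nonempty interior,
\begin{equation}        \label{eq:GGL}
N!\,\omega_N \mg{tA}
=
V_N(A) t^N + (N + 1) V_{N - 1}(A) t^{N - 1} + O(t^{N - 2})
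\end{equation}
as $t \to \infty$ \cite[Theorem~2.1]{GGL}.  When $N = 3$, the constant term of the
full asymptotic expansion is a universal nonzero multiple of $\int_{\partial A}
H^2$, where $H$ is the mean curvature \cite[Theorem~2]{GiGoW}.

\begin{thm}     \label{thm:exact}
A body $A$ satisfies $\mg{tA} = P(tA)$ for all $t > 0$ if and only if it is a
point, a line segment or a $3$-dimensional ball.
\end{thm}

\begin{proof}
The formula is known for points and segments~\cite{MMS} and for
$3$-balls~\cite{BaCa}.  Conversely, suppose that it holds for $A$, and take $N =
\dim A \geq 2$.  By Proposition~\ref{propn:ellipsoid}, $A$ is an ellipsoid.
Comparing coefficients in~\eqref{eq:GGL} gives $\omega_N/\omega_{N - 1} = (N +
1)/N$.  For $N = 2, 3, 4, 5$, the left-hand side is $\pi/2$, $4/3$, $3\pi/8$,
$16/15$, and for $N \geq 6$ it is less than $1$.  Hence $N = 3$.  The constant term
of the expansion is $1$ for both $A$ and the ball, so $\int_{\partial A} H^2$ has
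the same value as for a round sphere.  By the equality case of Willmore's
inequality~\cite{Will}, $A$ is a ball.
\done
\end{proof}

In particular, neither constant in Theorem~\ref{thm:main} can be replaced by
$1$.  Indeed, $\mg{tA} < P(tA)$ for small $t$ whenever $A$ is not an ellipsoid,
while~\eqref{eq:GGL} shows that $\mg{tA} > P(tA)$ for large $t$ when $A$ is a ball
of dimension at least $4$.

\subsection{Subsets of $\ell_1^N$}

Leinster's Conjecture~3.4.10~\cite{MMS} is an analogous formula $\mg{A} = \sum_i
2^{-i} V'_i(A)$ in $\ell_1^N$, where $V'_i(A)$ is the sum of the volumes of the
projections of $A$ onto the $i$-dimensional coordinate subspaces.  For convex
sets, the right-hand side is an upper bound \cite[Theorem~4.6]{LeMe}.  One might
hope for a lower bound as in Theorem~\ref{thm:main}.  There is none, even
for the first term.

\begin{lemma}   \label{lemma:sphere}
A compact subset $A$ of the unit sphere of $\ell_1$ has magnitude at most $e^2$.
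\end{lemma}

\begin{proof}
The kernel $e^{-d(x, y)}$ is positive definite on $\ell_1$~\cite{MecPDM}.  Let $v$
be real and finitely supported in $A$.  The Cauchy--Schwarz inequality, applied
to $v$ and the point mass at $0$, gives $(e^{-1}\sum_x v(x))^2 \leq \sum_{x, y}
v(x) v(y) e^{-d(x, y)}$.
\done
\end{proof}

\begin{example}
Let $\Sigma_N \sub \ell_1^N$ be the convex hull of the standard basis, with $N \geq
2$.  (Pendyala's counterexample~\cite{Pend} to the exact formula starts from
$\Sigma_3$.)  Then $\mg{\Sigma_N} \leq e^2$ but $V'_1(\Sigma_N) = N$.  So there is no
absolute constant $c > 0$ such that $\mg{A} \geq 1 + cV'_1(A)$ for all compact
convex $A \sub \ell_1^N$.

Next, let $A = \prod_{j \geq 1} 2^{-j}\Sigma_{2^j}$, with the factors placed in
disjoint blocks of coordinates of $\ell_1$.  This is a compact convex subset of
the unit sphere, so $\mg{A} \leq e^2$.  But $A$ contains a translate of the
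product of the first $J$ factors, on which $V'_1$ takes the value $J$.  The first
Holmes--Thompson intrinsic volume in $\ell_1^N$ is a fixed multiple of
$V'_1$~\cite{MecHT}, so that of $A$ is infinite.  This disproves the conjecture
of~\cite[Section~1]{MecHT} that Corollary~\ref{cor:Hilbert} extends to all compact
convex subsets of $L_1$.
\end{example}

Two questions remain in the Euclidean case.  The first is to find the best
constants in Theorem~\ref{thm:main}: we know only that the lower one lies in $(0,
1)$ and the upper one in $(1, \pi/2]$.  The second is whether two convex sets with
the same magnitude function must have exactly the same intrinsic volumes.  By
Corollary~\ref{cor:recover}, their values of $V_i^{1/i}$ differ by a factor of at
most $\pi/c$.

\addcontentsline{toc}{section}{\numberline{}References}
\begin{thebibliography}{99}
\small

\bibitem{AlSt}
R.~Alexander and K.~B. Stolarsky.
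Extremal problems of distance geometry related to energy integrals.
\emph{Trans. Amer. Math. Soc.} 193 (1974), 1--31.

\bibitem{Bang}
T.~Bang.
The theory of metric spaces applied to infinitely differentiable functions.
\emph{Math. Scand.} 1 (1953), 137--152.

\bibitem{BaCa}
J.~A. Barcel\'o and A.~Carbery.
On the magnitudes of compact sets in Euclidean spaces.
\emph{Amer. J. Math.} 140 (2018), 449--494.

\bibitem{Bedn}
W.~Bednorz.
The majorizing measure approach to the sample boundedness.
arXiv:1211.3898.

\bibitem{Boman}
J.~Boman.
A hypersurface containing the support of a Radon transform must be an
ellipsoid.  I: The symmetric case.
\emph{J. Geom. Anal.} 31 (2021), 2726--2741.

\bibitem{CGP}
D.~Carando, D.~Galicer and D.~Pinasco.
Energy integrals and metric embedding theory.
arXiv:1312.0678.

\bibitem{Chev}
S.~Chevet.
Processus gaussiens et volumes mixtes.
\emph{Z. Wahrscheinlichkeitstheorie verw. Gebiete} 36 (1976), 47--65.

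\bibitem{Finch}
S.~Finch.
When positivity matters: maximal distance integrals on curves and surfaces.
arXiv:2611.31045.

\bibitem{GiGo}
H.~Gimperlein and M.~Goffeng.
On the magnitude function of domains in Euclidean space.
arXiv:1706.06839.

\bibitem{GiGoW}
H.~Gimperlein and M.~Goffeng.
The Willmore energy and the magnitude of Euclidean domains.
arXiv:2109.10097.

\bibitem{GGL}
H.~Gimperlein, M.~Goffeng and N.~Louca.
The magnitude and spectral geometry.
arXiv:2201.11363.

\bibitem{vH}
R.~van Handel.
Chaining, interpolation, and convexity II: the contraction principle.
arXiv:1610.05199.

\bibitem{LeTa}
M.~Ledoux and M.~Talagrand.
\emph{Probability in Banach Spaces}.
Springer, 1991.

\bibitem{MMS}
T.~Leinster.
The magnitude of metric spaces.
\emph{Doc. Math.} 18 (2013), 857--905.  arXiv:1012.5857.

\bibitem{LeMe}
T.~Leinster and M.~W. Meckes.
The magnitude of a metric space: from category theory to geometric measure
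theory.
arXiv:1606.00095.

\bibitem{AMSES}
T.~Leinster and S.~Willerton.
On the asymptotic magnitude of subsets of Euclidean space.
\emph{Geom. Dedicata} 164 (2013), 287--310.

\bibitem{McM}
P.~McMullen.
Inequalities between intrinsic volumes.
\emph{Monatsh. Math.} 111 (1991), 47--53.

\bibitem{MecPDM}
M.~W. Meckes.
Positive definite metric spaces.
\emph{Positivity} 17 (2013), 733--757.

\bibitem{MecMDC}
M.~W. Meckes.
Magnitude, diversity, capacities, and dimensions of metric spaces.
\emph{Potential Anal.} 42 (2015), 549--572.

\bibitem{MecIV}
M.~W. Meckes.
On the magnitude and intrinsic volumes of a convex body in Euclidean space.
arXiv:1904.08923.

\bibitem{MecHT}
M.~W. Meckes.
Magnitude and Holmes--Thompson intrinsic volumes of convex bodies.
arXiv:2206.02600.

\bibitem{Mour}
J.~Mourtada.
Universal coding, intrinsic volumes, and metric complexity.
arXiv:2303.07279.

\bibitem{Pend}
V.~S. Pendyala.
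Thirteen results in magnitude theory.
arXiv:2610.13958.

\bibitem{RoWi}
E.~Roff and S.~Willerton.
The microscopic weighting on a metric space.
arXiv:2607.05349.

\bibitem{Schn}
R.~Schneider.
\emph{Convex Bodies: The Brunn--Minkowski Theory}.
Second edition, Cambridge University Press, 2014.

\bibitem{Tala}
M.~Talagrand.
Regularity of Gaussian processes.
\emph{Acta Math.} 159 (1987), 99--149.

\bibitem{Will}
T.~J. Willmore.
\emph{Riemannian Geometry}.
Oxford University Press, 1993.

\end{thebibliography}

\end{document}
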